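\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}

\title{An asymptotic form of Smith's conjecture on longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith conjectured that any two longest cycles of a $k$-connected graph have at least $k$ common vertices. The best general lower bound in the literature is $k/600$. We prove that in a $k$-connected graph on $n$ vertices any two longest cycles have at least $k-100k^{12/13}\log n$ common vertices. Thus the conjecture holds asymptotically once $k$ exceeds a fixed power of $\log n$. So do its analogues for longest paths, due to Hippchen and to Zhan.

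The main step is a Dirac-type theorem: in the same range, if a longest cycle misses polylogarithmically many disjoint paths on $w$ vertices, then its length is at least $(1-o(1))k(w+1)$. We also show that a $k$-connected graph with a path on $p$ vertices has a cycle on $(1-O(\log p/k))p$ vertices, which is optimal apart from the logarithm.
\end{abstract}

\section{Introduction}

Dirac~\cite{Dirac} proved that a $2$-connected graph with $n$ vertices and minimum degree $\delta$ has a cycle of length at least $\min\{2\delta,n\}$. Jung conjectured an extension to $k$-connected graphs: if a longest cycle $C$ misses a path on $k-1$ vertices, then $|C|\ge k(\delta-k+2)$. Ma, Ning and Zhao~\cite{MNZ1} recently proved this for $\delta\ge 6k$. They used it to settle the minimum-degree form of a conjecture of Bondy for large graphs.

The extremal example for these results is $K_k\vee tK_w$, in which $k$ vertices are joined to $t$ disjoint cliques of order $w$. For $t\ge 2k$ its longest cycles have length $k(w+1)$, and two of them meet in only $k$ vertices. A well-known conjecture of Smith, recorded by Gr\"otschel~\cite{Gro} in 1984, says that no $k$-connected graph does better.

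\begin{conjecture}[Smith]\label{conj}
For $k\ge 2$, any two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

The conjecture is known for small $k$, and Guti\'errez~\cite{Gut} proved it for $n$-vertex graphs with $k\ge (n+30)/9$. For general $k$, Chen, Faudree and Gould~\cite{CFG} found $\Omega(k^{3/5})$ common vertices. The exponent was raised several times, for instance in~\cite{GLSTY,Chen}. Ma, Ning and Zhao~\cite{MNZ2} then obtained the first linear bound, $k/600$.

We obtain the conjectured constant $1$ whenever $k$ is large compared with $\log n$. Throughout, $\log$ has base $2$, and $|F|$ is the number of vertices of a graph $F$.

\begin{theorem}\label{thm:smith}
For $k\ge 2$, any two longest cycles of a $k$-connected graph on $n$ vertices have at least $k-100k^{12/13}\log n$ common vertices.
\end{theorem}

The bound is $(1-o(1))k$ when $k/(\log n)^{13}\to\infty$. We have not tried to optimize the exponent $13$. The theorem does not prove Conjecture~\ref{conj} exactly, and it says nothing when $k\le(100\log n)^{13}$.

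In fact a longest cycle meets every long path in proportion to the length of the path.

\begin{theorem}\label{thm:prop}
Let $k\ge2$, let $C$ be a longest cycle of a $k$-connected graph on $n$ vertices, and let $0<\alpha\le1$. Every path with at least $\alpha|C|$ vertices contains at least $\alpha k-100k^{12/13}\log n$ vertices of $C$.
\end{theorem}

Hippchen~\cite{Hip} conjectured that two longest paths of a $k$-connected graph share $k$ vertices. Zhan~\cite{Zhan} conjectured the same for a longest path and a longest cycle.

\begin{corollary}\label{cor:paths}
In a $k$-connected graph on $n$ vertices, a longest path shares at least $k-O(k^{12/13}\log n)$ vertices with every longest path and with every longest cycle.
\end{corollary}

These results rest on a Dirac-type theorem. In the example above, Jung's bound $k(\delta-k+2)$ equals $k(w+1)$. We show that the second expression remains a lower bound, asymptotically, with no assumption on the degrees.

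\begin{theorem}\label{thm:dirac}
Let $0<\eps\le 1/100$, and let $G$ be a $k$-connected graph on $n$ vertices. Put $\mu=(\log n)/\eps$ and assume $k\ge\mu^{13}$. If $C$ is a longest cycle and $G-V(C)$ contains at least $\mu^{12}$ disjoint paths on $w$ vertices each, then
\[
|C|\ge(1-9\eps)\,k\,(w+1).
\]
\end{theorem}

The proof needs a way to close a path into a cycle at very small cost. This problem goes back to Bondy and Locke~\cite{BL}. Locke~\cite{Locke} showed that in a $k$-connected graph the ratio of the lengths of a longest cycle and a longest path is at least $(2k-4)/(3k-4)$.

\begin{theorem}\label{thm:ratio}
Let $k\ge2$. If a $k$-connected graph has a path on $p$ vertices, then it has a cycle on at least $\bigl(1-\frac{2(1+\ln p)}{k}\bigr)p$ vertices.
\end{theorem}

In $K_k\vee(k+1)K_w$ the ratio is about $1-1/(k+1)$, so the loss is optimal up to the logarithmic factor.

Section~\ref{sec:red} derives Theorems~\ref{thm:smith} and~\ref{thm:prop} from Theorems~\ref{thm:dirac} and~\ref{thm:ratio} and outlines the rest of the argument. Section~\ref{sec:pre} fixes notation. Section~\ref{sec:rot} proves a rotation lemma and Theorem~\ref{thm:ratio}. Section~\ref{sec:two} contains two lemmas on paths outside a longest cycle, which are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:dirac}. Section~\ref{sec:end} discusses what remains open.

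\section{Reduction and proof sketch}\label{sec:red}

We write $L=\log n$, where $n=|G|$. Note that $1+\ln n\le L$ for $n\ge10$. A \emph{linear forest} is a union of disjoint paths.

\begin{lemma}\label{lem:forest}
Let $G$ be $k$-connected with $n\ge10$, and let $C$ be a longest cycle, of length $c$.
\begin{enumerate}[label=(\roman*)]
\item If $1\le j\le k/(4L)$, every linear forest with at most $j$ components has at most $(1+4jL/k)c$ vertices.
\item If $k\ge 8L$, every path in $G-V(C)$ has at most $8Lc/k$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof (assuming Theorem~\ref{thm:ratio})]
Put $\eta=2L/k$. We show by induction on $j$ that $c\ge(1-\eta)^j|F|$ for every linear forest $F$ with at most $j$ components.

Add at most $j-1$ new edges to $G$ so that $F$ extends to a single path. The resulting graph is $k$-connected, so it has a cycle on at least $(1-\eta)|F|$ vertices. If this cycle uses no new edge, we are done. Otherwise, deleting the new edges from it leaves a linear forest of $G$ with at most $j-1$ components, and induction applies.

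Since $j\eta\le1/2$, we have $(1-\eta)^{-j}\le1+2j\eta$, which gives (i). For (ii), apply (i) with $j=2$ to the given path together with $C$ minus an edge.
\end{proof}

\noindent\textbf{\underline{Proof of the reductions.}}

\begin{proof}[Proof of Theorem~\ref{thm:prop} (assuming Theorems~\ref{thm:dirac} and~\ref{thm:ratio})]
Let $\eps=Lk^{-1/13}$. If $\eps>1/100$, the claimed bound is negative. So assume $\eps\le1/100$. Then $\mu=L/\eps$ satisfies $\mu^{13}=k$. Put $c=|C|$ and
\[
w=\Bigl\lfloor \frac{c}{(1-9\eps)k}\Bigr\rfloor .
\]
Then $w\ge1$ and $(1-9\eps)k(w+1)>c$.

Let $P$ be a path with $|P|\ge\alpha c$ that contains exactly $m$ vertices of $C$. The graph $P-V(C)$ consists of at most $m+1$ paths. By Theorem~\ref{thm:dirac}, fewer than $\mu^{12}$ of them have $w$ or more vertices. By Lemma~\ref{lem:forest}(ii), none has more than $8Lc/k$ vertices. Hence
\[
\alpha c\le m+(m+1)(w-1)+\mu^{12}\cdot\frac{8Lc}{k}\le (m+1)w+8\eps c .
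\]
It follows that $m\ge\alpha k-17\eps k-1\ge\alpha k-18k^{12/13}L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smith} and Corollary~\ref{cor:paths}]
A longest cycle minus an edge is a path with $|C|$ vertices, and a longest path has at least $|C|$ vertices. Apply Theorem~\ref{thm:prop} with $\alpha=1$ to these paths. For two longest paths, add a vertex adjacent to all of $G$. The new graph is $(k+1)$-connected, and its longest cycles are the longest paths of $G$ closed up through the new vertex. Now use Theorem~\ref{thm:smith}.
\end{proof}

\noindent\textbf{\underline{Proof sketch.}}
Suppose that Theorem~\ref{thm:dirac} fails. We will build a linear forest that has few components and many more vertices than $C$, contradicting Lemma~\ref{lem:forest}.

Start with $C$ minus an edge and many outside paths on $w$ vertices. Suppose that ends of two of these paths have distinct neighbours on $C$ that are less than about $w$ apart. Then we can cut $C$ between these neighbours and attach both paths. This removes one component and costs fewer vertices than one outside path contributes. Three lemmas allow us to repeat this step.

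\begin{itemize}
\item An end can be moved by rotations while only $\eps w$ vertices are lost. The set of positions it reaches has few neighbours on its own path (Lemma~\ref{lem:rot}), so most of its at least $k$ neighbours lie elsewhere.
\item The outside paths can be chosen so that their movements do not interfere, and so that they have few neighbours off $C$ (Lemma~\ref{lem:family}).
\item The neighbours on $C$ cannot be crowded into a few short arcs (Lemma~\ref{lem:spread}). Since there are many ends, nearly $k$ vertices of $C$ must then be shared by two ends.
\end{itemize}

If no step is possible, these shared vertices are about $w+1$ apart, which gives the bound on $|C|$. Estimating $|C|$ by the gaps between attachments is a classical device; see Fan~\cite{Fan} and~\cite{MNZ1}. Working with a linear forest frees us from having to join two prescribed attachments by a long path.

\section{Preliminaries}\label{sec:pre}

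Graphs are finite and simple. For $E\subseteq V(H)$, let $N_H(E)$ be the set of vertices outside $E$ with a neighbour in $E$.

Let $C$ be a cycle of $G$ and $v\notin V(C)$. A \emph{fan} from $v$ to $C$ is a family of paths that start at $v$, are otherwise disjoint, and meet $C$ exactly in their last vertices. These last vertices are the \emph{feet} of the fan. If $G$ is $k$-connected and $|C|\ge k$, Menger's theorem gives a fan with $k$ feet.

\begin{lemma}\label{lem:fan}
Let $v\in E\subseteq V(G)\setminus V(C)$, and suppose that $|N_G(E)\setminus V(C)|\le b$. Then all but at most $b$ feet of any fan from $v$ to $C$ have a neighbour in $E$.
\end{lemma}

\begin{proof}
At most $b$ paths of the fan meet $N_G(E)\setminus V(C)$. The others stay in $E$ until they reach $C$.
\end{proof}

A \emph{rooted path} in a graph $H$ is a path with at least two vertices, with one end called the \emph{root} and the other the \emph{tip}. We use three \emph{moves}, each of which keeps the root.
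\begin{itemize}
\item \emph{Extension.} Append a neighbour of the tip that is not on the path.
\item \emph{Rotation.} Let $y$ be a neighbour of the tip $x$ on the path, and let $y'$ follow $y$ in the direction of $x$. Replace the edge $yy'$ by $xy$. The new tip is $y'$.
\item \emph{Deletion.} Remove the tip, provided that at least two vertices remain.
\end{itemize}
Only deletions reduce the number of vertices. Two further facts are immediate.
\begin{enumerate}[label=(M\arabic*)]
\item A vertex enters or leaves the path only as the tip.
\item When an edge leaves the path, one of its ends is the tip just before or just after the move.
\end{enumerate}

\section{A rotation lemma}\label{sec:rot}

Let $R$ be a rooted path on $p$ vertices in $H$. For $0\le\theta\le p-2$, let $E_\theta$ be the set of tips of all paths obtained from $R$ by a sequence of moves with at most $\theta$ deletions. The root is never in $E_\theta$.

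\begin{lemma}\label{lem:rot}
For $1\le t\le p-1$ we have $\displaystyle\sum_{\theta=0}^{t-1}|N_H(E_\theta)|\le 2p(1+\ln t)$.
\end{lemma}

Claim~\ref{cl:posa} below is P\'osa's lemma~\cite{Posa}, adapted to our moves. The new point is Claim~\ref{cl:age}. For a different bound on the neighbourhood of a set of endvertices, in terms of the independence number, see Liu, Yang and Zeng~\cite{LYZ}.

\begin{proof}
A \emph{$\theta$-block} is a maximal subpath of $R$ with all its vertices in $E_\theta$. Let $b_\theta$ be the number of $\theta$-blocks.

\begin{claim}\label{cl:posa}
$|N_H(E_\theta)|\le 2b_\theta$.
\end{claim}

Let $y\in N_H(E_\theta)$. Take a path $R'$, obtained with at most $\theta$ deletions, whose tip is adjacent to $y$. All tips that occurred on the way to $R'$ lie in $E_\theta$, so $y$ was never the tip. The vertex $y$ is on $R'$, since otherwise an extension would make it the tip. By (M1) it is also on $R$.

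Suppose that no neighbour of $y$ along $R$ lies in $E_\theta$. By (M2), the edges of $R'$ at $y$ are exactly the edges of $R$ at $y$. The rotation at $y$ then makes one of those neighbours the tip, a contradiction. So $y$ is next to a $\theta$-block on $R$, and the claim follows.

\medskip
For $v\in E_\theta$, let $f(v)$ be the least $\theta'$ with $v\in E_{\theta'}$.

\begin{claim}\label{cl:age}
If $v$ lies in the $\theta$-block $I$, then $|I|\ge\theta-f(v)+1$.
\end{claim}

Take a sequence with at most $f(v)$ deletions that makes $v$ the tip. Stop it at the first moment at which the tip lies in $I$, and let $R'$ be the path and $u$ its tip at that moment. We show that $R'$, read from $u$, follows $R$ through vertices of $I$ until it reaches a vertex $z$ next to $I$ on $R$.

This is clear if no move was made, because the root is not in $I$. Otherwise neither end of $R$ is in $I$. No earlier tip lies in $I$. No earlier tip is next to $I$ on $R$ either, since those vertices are not in $E_\theta$. By (M2), just before the last move the path contained every edge of $R$ incident with $I$. The last move removes one of the two edges at $u$ and no other edge. So $R'$ has the stated form.

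At most $|I|$ further deletions make $z$ the tip. As $z\notin E_\theta$, we get $f(v)+|I|>\theta$, which proves the claim.

\medskip
Let each $\theta$-block $I$ give weight $1/|I|$ to each of its vertices. By Claim~\ref{cl:age},
\[
\sum_{\theta=0}^{t-1}b_\theta\le\sum_{v\in V(R)\cap E_{t-1}}\ \sum_{\theta=f(v)}^{t-1}\frac1{\theta-f(v)+1}\le p(1+\ln t).
\]
Together with Claim~\ref{cl:posa}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $t=\lfloor 2p(1+\ln p)/k\rfloor+1$. If $t>p-2$, the claimed bound is less than $3$ and any cycle will do. Otherwise, root the given path at one end and apply Lemma~\ref{lem:rot} in the whole graph $G$. For some $\theta\le t-1$ we have $|N_G(E_\theta)|<k$.

Since $G$ is $k$-connected, $E_\theta\cup N_G(E_\theta)=V(G)$. In particular the root has a neighbour in $E_\theta$. This closes a path on at least $p-\theta\ge3$ vertices into a cycle.
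\end{proof}

\section{Two lemmas on paths outside a longest cycle}\label{sec:two}

\subsection{Attachments are spread out}

\begin{lemma}\label{lem:spread}
Let $C$ be a longest cycle of a graph $G$ with $L=\log|G|\ge10$. Let $Z$ be a union of $z$ disjoint subpaths of $C$, each with at most $s$ vertices. Suppose that $G-V(C)$ contains a path $P$ on $s$ vertices, and that every vertex of $P$ has a fan to $C$ with at least $g$ feet in $Z$. Then $g\le 50L^2z$.
\end{lemma}

\begin{proof}
Fix such a fan for each vertex of $P$, and put $h=10L$. Call a subpath $J$ of $C$ \emph{heavy for} $a\in V(P)$ if it contains at least $h$ feet of the fan from $a$.

We first show that $J$ is heavy for at most $2|J|$ vertices. Suppose that it is heavy for $a\ne b$, and let $\ell=|P[a,b]|$. Root $P[a,b]$ at $b$ and apply Lemma~\ref{lem:rot} in $H=G-V(C)$ with $t=\lceil\ell/4\rceil$. For some $\theta<\ell/4$ we get $|N_H(E_\theta)|\le8L$. By Lemma~\ref{lem:fan}, some vertex $u$ of $J$ has a neighbour in $E_\theta$. Thus $H$ has a path $P_1$ with more than $3\ell/4$ vertices, with one end $b$ and the other end adjacent to $u$.

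Now root $P_1$ at its other end and repeat the argument with the fan from $b$. This fan has at least $h-1>8L$ feet in $J-u$. We obtain a path $P_2$ in $H$ with $|P_2|>3|P_1|/4>\ell/2$ whose ends are adjacent to $u$ and to another vertex $u'$ of $J$. Replacing the part of $J$ between $u$ and $u'$ by $P_2$ cannot lengthen $C$. Hence $\ell<2|J|$, which gives the assertion.

Next, halve each of the $z$ given subpaths repeatedly until single vertices remain. Let $\mathcal J$ be the family of all subpaths that occur, including the original ones. Each vertex lies in at most $L+2$ members of $\mathcal J$, so $\sum_{J\in\mathcal J}|J|\le(L+2)zs$. By averaging over $P$, there is a vertex $a$ for which at most $2(L+2)z$ members of $\mathcal J$ are heavy.

Consider the feet in $Z$ of the fan from $a$. At most $hz$ of them lie in original subpaths that are not heavy for $a$. Assign every other foot to the smallest heavy member of $\mathcal J$ containing it. A foot assigned to $J$ lies in a half of $J$ that is not heavy, so $J$ receives at most $2h$ feet. Therefore
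\[
g\le hz+2h\cdot2(L+2)z\le 50L^2z. \qedhere
\]
\end{proof}

\subsection{Paths that move independently}

Let $Q$ be a path on $w\ge2$ vertices in a graph $H$. A \emph{variant} of $Q$ in $H$ is a path obtained from $Q$ by a sequence of moves with at most $w/25$ deletions in total, where each move may be made at either end. A variant has at least $0.96w$ vertices.

\begin{lemma}\label{lem:family}
Let $w_0\ge2$ and $N,r\ge1$ be integers. Suppose that a graph $H_0$ contains $2\cdot16^rN$ disjoint paths on $w_0$ vertices, but no path on $1.4^rw_0$ or more vertices. Then there are an integer $w\ge w_0$, a set $X\subseteq V(H_0)$, and paths $Q_1,\dots,Q_N$ on $w$ vertices in $H=H_0-X$, whose variants in $H$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item For $i\ne j$, every variant of $Q_i$ is disjoint from every variant of $Q_j$.
\item Every variant has fewer than $1.4w$ vertices.
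\item For each $i$, at most $16^rN$ vertices of $X$ are adjacent to an end of some variant of $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_{i+1}=\lceil1.4w_i\rceil$ and $N_i=2\cdot16^{r-i}N$. Let $i\le r$ be the largest index such that $H_0$ has $N_i$ disjoint paths on $w_i$ vertices. The hypotheses give $0\le i<r$. Put $w=w_i$. Call a path \emph{short} if it has $w$ vertices and \emph{long} if it has $w_{i+1}$ vertices. Any path with at least $1.4w$ vertices contains a long path.

Choose a family $\mathcal X$ of $x$ long paths and a family $\mathcal Q$ of at least $N_i-4x$ short paths, all pairwise disjoint, with $x$ as large as possible. Such a choice exists with $x=0$, and $x<N_i/16$ by the choice of $i$. Let $X$ be the union of the vertex sets of the paths in $\mathcal X$, and take all variants in $H=H_0-X$. We use repeatedly that $x$ cannot be increased by giving up at most four short paths.

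Suppose that variants $A$ and $B$ of two different members of $\mathcal Q$ intersect. Choose them so that the total number of moves is as small as possible. We may assume that $B$ needs at least one move; let $B^-$ be the path before its last move. By minimality, $B^-$ is disjoint from $A$, so the last move appends a vertex $v$ of $A$. Again by minimality, each of $A$ and $B^-$ meets no member of $\mathcal Q$ other than its own.

Continue $B^-$ through $v$ along the longer of the two parts of $A$. This gives a path in $H$ with at least $1.5\cdot0.96w>1.4w$ vertices that meets at most two members of $\mathcal Q$. So $x$ can be increased, a contradiction. Thus (i) holds for all of $\mathcal Q$. In particular a variant meets at most one member of $\mathcal Q$, so (ii) also follows from the maximality of $x$.

For $Q\in\mathcal Q$, let $S(Q)$ be the set of vertices of $X$ adjacent to an end of some variant of $Q$. Fix $Y\in\mathcal X$, and suppose that four members $Q$ of $\mathcal Q$ satisfy $|S(Q)\cap V(Y)|\ge4$. Choose distinct representatives of these four sets, and name them $y_1,y_2,y_3,y_4$ in their order along $Y$. The subpaths $Y[y_1,y_2]$ and $Y[y_3,y_4]$ join the four corresponding variants in pairs. This yields two disjoint long paths in place of $Y$, at the cost of four short paths, which is impossible.

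Hence all but at most $3x$ members $Q$ of $\mathcal Q$ satisfy $|S(Q)|\le3x\le16^rN$. There are at least $N_i-7x\ge N_i/2\ge N$ such members, and any $N$ of them will do.
\end{proof}

\section{Proof of Theorem~\ref{thm:dirac}}\label{sec:proof}

Let $c=|C|$, and suppose that
\begin{equation}\label{eq:contra}
c<(1-9\eps)k(w+1).
\end{equation}
Since $C$ is not Hamiltonian, Dirac's theorem gives $c\ge2k$. Hence $w\ge2$ and $c<1.5kw$. Also $n>k\ge100^{13}$, so $L>80$ and $\mu\ge100L>8000$. Put
\[
M=\lceil200\mu^2\rceil,\qquad N=\lceil700\mu^3\rceil .
\]

\subsection{Choosing the paths}

By Lemma~\ref{lem:forest}(ii), every path in $G-V(C)$ has fewer than $12Lw$ vertices. Let $r$ be the least integer with $1.4^r\ge12L$. Then $1.4^r<17L<\mu/5$. Since $1.4^9>16$,
\[
2\cdot16^rN\le 2(\mu/5)^9\cdot701\mu^3\le\mu^{12}.
\]
So Lemma~\ref{lem:family} applies to $H_0=G-V(C)$. It gives a set $X$ and paths $Q_1,\dots,Q_N$ in $H=G-V(C)-X$, all with the same number of vertices. This number is at least $w$, and we now denote it by $w$. Both \eqref{eq:contra} and $c<1.5kw$ remain true. Put
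\[
s=\lceil\eps w\rceil,\qquad \lambda=(1-6\eps)w .
\]
Then $4(s-1)\le4\eps w\le w/25$ and $w\ge4s-2$.

Delete one edge of $C$ to obtain a path $C_0$. Cut $C_0$ into consecutive subpaths, called \emph{slots}, each with $s$ vertices except that the last may have fewer. The number of slots is at most $c/s+1\le2k/\eps$.

\subsection{Joining the paths}

We construct linear forests $F_0,F_1,\dots$, starting with $F_0=C_0\cup Q_1\cup\dots\cup Q_N$. The forest $F_i$ will consist of
\begin{itemize}
\item $i+1$ disjoint subpaths of $C_0$, called \emph{pieces};
\item one variant $B_j$ of each $Q_j$;
\item $2i$ edges, each joining an end of some $B_j$ to a piece.
\end{itemize}
An end of $B_j$ that lies on none of these $2i$ edges is \emph{free}. We maintain three properties.
\begin{enumerate}[label=(F\arabic*)]
\item $F_i$ has $N+1-i$ components, and its vertices of degree less than two are the free ends and the two ends of $C_0$, all of degree one.
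\item $B_j$ was obtained from $Q_j$ using at most $2(s-1)$ deletions for each of its non-free ends.
\item The pieces arise from $C_0$ by removing the edges and interior vertices of $i$ subpaths, each with at most $\lambda$ interior vertices.
\end{enumerate}

Let $e$ be a free end of $B_j$, and root $B_j$ at its other end. By (F2) and Lemma~\ref{lem:family}(ii), we have $2s\le|B_j|<1.4w$. Apply Lemma~\ref{lem:rot} in $H$ with $t=2s-1$. It gives some $\theta$ with $s-1\le\theta\le2(s-1)$ such that
\[
|N_H(E_\theta)|\le\frac{2\cdot1.4w\cdot L}{s}\le3\mu .
\]
Write $E(e)$ for this set $E_\theta$, and let $T(e)$ be the set of its neighbours on $C$.

Since $\theta\ge s-1$, the set $E(e)$ contains the $s$ vertices of $B_j$ nearest to $e$. By (F2), every vertex of $E(e)$ is an end of a variant of $Q_j$. So Lemma~\ref{lem:family}(iii) gives
\begin{equation}\label{eq:boundary}
|N_G(E(e))\setminus V(C)|\le3\mu+\mu^{12}.
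\end{equation}

A \emph{link} in $F_i$ consists of free ends $e,e'$ and distinct vertices $u\in T(e)$, $u'\in T(e')$ such that
\begin{itemize}
\item $u$ and $u'$ lie on the same piece, with at most $\lambda$ vertices between them; and
\item $e$, $e'$ and this piece lie in three different components of $F_i$.
\end{itemize}

Given a link, we form $F_{i+1}$ as follows. Move the tip $e$ to a neighbour of $u$ and the tip $e'$ to a neighbour of $u'$, keeping both roots and using at most $2(s-1)$ deletions each. By Lemma~\ref{lem:family}(i), all the variants are still disjoint. Remove the edges and vertices between $u$ and $u'$, and join the two new tips to $u$ and $u'$.

One component splits into two parts, and each part is joined to a different one of the other two components. So $F_{i+1}$ is a linear forest with one component fewer, and (F1)--(F3) still hold.

\begin{claim}\label{cl:link}
If $F_i$ has more than $M$ components, then it has a link.
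\end{claim}

\begin{proof}
Suppose that it has none. By (F1), at most one component has no free end. So we can select $M$ free ends in different components. Below, $e$ and $e'$ denote selected ends.

Call a slot \emph{broken} if it is not contained in a piece. Each subpath in (F3) meets at most $(w+2)/s+3\le2/\eps$ slots, and $i\le N$. Hence at most $2N/\eps$ slots are broken.

Let $T'(e)$ be the set of vertices of $T(e)$ that lie in unbroken slots outside the component of $e$. Let $U$ be the set of vertices that belong to $T'(e)$ for at least two selected ends $e$.

If $u,u'\in U$ are distinct, we can choose $e\ne e'$ with $u\in T'(e)$ and $u'\in T'(e')$. As there is no link, two vertices of $U$ on the same piece have more than $\lambda$ vertices between them. There are at most $N+1$ pieces, so
\begin{equation}\label{eq:U}
|U|\le\frac{c}{\lambda+1}+N+1 .
\end{equation}

Next suppose that a slot meets both $T'(e)$ and $T'(e')$, where $e\ne e'$. Any $u\in T'(e)$ and $u'\in T'(e')$ in this slot are equal, since otherwise they would form a link. So $T'(e)$ meets this slot only in a vertex of $U$. It follows that $T(e)\subseteq U\cup Z(e)$, where $Z(e)$ is the union of
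\begin{enumerate}[label=(\alph*)]
\item the broken slots;
\item the unbroken slots in the component of $e$;
\item the slots that meet $T'(e)$ but meet no $T'(e')$ with $e'\neq e$.
\end{enumerate}
A slot is of type (b) for at most one selected end, and of type (c) for at most one. Hence we can fix $e$ such that the number $z$ of slots in $Z(e)$ satisfies
\[
z\le\frac{2N}{\eps}+\frac{2}{M}\cdot\frac{2k}{\eps}.
\]

Let $P$ be the path formed by the $s$ vertices nearest to $e$ on its variant, so that $V(P)\subseteq E(e)$. Every vertex of $P$ has a fan to $C$ with $k$ feet. By \eqref{eq:boundary} and Lemma~\ref{lem:fan}, at least $k-3\mu-\mu^{12}$ of these feet lie in $T(e)$. At most $|U|$ of those lie outside $Z(e)$. Lemma~\ref{lem:spread} and the identity $L=\eps\mu$ now give
\[
k-3\mu-\mu^{12}-|U|\le50L^2z\le100\eps\mu^2N+\frac{200\eps\mu^2k}{M}\le100\eps\mu^2N+\eps k .
\]
Moreover,
\[
3\mu+\mu^{12}+100\eps\mu^2N+N+1\le2\mu^{12}\le 2k/\mu\le2\eps k .
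\]
Combining these two inequalities with \eqref{eq:U}, we get $c/(\lambda+1)\ge(1-3\eps)k$. Thus
\[
c\ge(1-3\eps)(1-6\eps)k(w+1)\ge(1-9\eps)k(w+1),
\]
which contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Completing the proof}

By Claim~\ref{cl:link}, after at most $N$ steps we reach a linear forest $F$ with at most $M$ components. By (F2), each of its $N$ variants has at least $(1-4\eps)w$ vertices. By (F3), at most $N\lambda$ vertices of $C$ were removed. Hence
\[
|F|\ge c+N(1-4\eps)w-N\lambda=c+2\eps Nw .
\]
On the other hand $M\le k/(4L)$, so Lemma~\ref{lem:forest}(i) gives
\[
|F|\le c+\frac{4MLc}{k}<c+6MLw .
\]
Therefore $N<3M\mu\le603\mu^3$, contrary to the choice of $N$. This proves Theorem~\ref{thm:dirac}.\qed

\section{Concluding remarks}\label{sec:end}

\subsection{On the exact conjecture}

The factor $1-9\eps$ cannot simply be removed from Theorem~\ref{thm:dirac}. Let $w=2a+1\ge3$. Take many disjoint copies of the graph formed by two cliques of order $a+1$ sharing one vertex, and join a new vertex to all the shared vertices. Call the result $T$.

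Since $T$ is connected, $K_{k-1}\vee T$ is $k$-connected. A path in $T$ has at most $w+2$ vertices, and at most $w$ if it avoids the new vertex. So the circumference of $K_{k-1}\vee T$ is $(k-1)(w+1)+2$, although a longest cycle misses as many disjoint paths on $w$ vertices as we like. An exact proof of Conjecture~\ref{conj} along these lines would need a finer inequality.

\subsection{Two problems}

The dependence on $n$ in our bounds has two sources: the harmonic sum in Lemma~\ref{lem:rot} and the repeated halving in Lemma~\ref{lem:spread}. Removing both would be a natural route to an asymptotic form of Conjecture~\ref{conj} for every $n$.

\begin{problem}
Is there an absolute constant $A$ such that every $k$-connected graph with a path on $p$ vertices has a cycle on at least $(1-A/k)p$ vertices?
\end{problem}

Theorem~\ref{thm:dirac} uses many outside paths, whereas the theorem of Ma, Ning and Zhao~\cite{MNZ1} needs only one. For a single path, Lemma~\ref{lem:spread} gives the right order of magnitude up to a factor $O(\log^2n)$.

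\begin{problem}
Let $C$ be a longest cycle of a $k$-connected graph, and suppose that $C$ misses a path on $w$ vertices. Is $|C|\ge(1-o(1))k(w+1)$ as $k\to\infty$?
\end{problem}

\end{document}
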